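# A Weyl law without remainder for joint spectra of commuting semiclassical operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pelayo, Polterovich and Vũ Ngọc proved that the convex hull of the joint spectrum of commuting semiclassical operators converges to the convex hull of the image of their principal symbol. We prove that the whole joint spectral counting measure is obtained from the push-forward of Liouville measure by moving mass a distance $O(\hbar)$. In particular, the joint spectrum lies within Hausdorff distance $O(\hbar)$ of the classical spectrum, and this rate is optimal. No convexity, integrability or nondegeneracy is assumed.

## 1. Introduction

### Setting

Let $T=(T_1,\dots,T_d)$ be commuting self-adjoint operators, defined for a set of values of $\hbar$ accumulating at $0$, of one of the following two types.

**(A) Berezin–Toeplitz operators.** Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$, with a compatible almost complex structure $J$ and a prequantum line bundle $\mathcal L$ of curvature $-i\omega$. For $\hbar=1/k$, let $\mathcal H\subset C^\infty(M,\mathcal L^k)$ be a quantum space as in [Ch1, Theorem 1.1], with orthogonal projector $\Pi$ and dimension $N_\hbar$. If $M$ is Kähler, one may take $\mathcal H=H^0(M,\mathcal L^k)$. We assume
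$$T_j=\Pi(f_j+\hbar g_{j,\hbar})\Pi+O(\hbar^\infty),$$
where $f_j\in C^\infty(M,\mathbb R)$ and the functions $g_{j,\hbar}$ are uniformly bounded.

**(B) Pseudodifferential operators.** Here $M=\mathbb R^{2n}$ and $T_j=\mathrm{Op}^W_\hbar(f_j+\hbar g_{j,\hbar})$ on $L^2(\mathbb R^n)$. The real functions $f_j$ and $g_{j,\hbar}$ are bounded with all derivatives, uniformly in $\hbar$.

Put $F=(f_1,\dots,f_d)$ and let vol be Liouville measure. For Borel $S\subset\mathbb R^d$ define
$$\mu_\hbar(S)=\operatorname{tr}\mathbf 1_S(T),\qquad \nu_\hbar(S)=c_\hbar\operatorname{vol}F^{-1}(S),$$
where $c_\hbar=N_\hbar/\operatorname{vol}M$ in case (A) and $c_\hbar=(2\pi\hbar)^{-n}$ in case (B). Infinite values are allowed. We write $S_r=\{s:\operatorname{dist}(s,S)\le r\}$.

### Previous results

- Pelayo, Polterovich and Vũ Ngọc [PPV] proved convergence of the convex hull of the joint spectrum to that of $F(M)$.
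- Pelayo and Vũ Ngọc [PV] removed the convex hulls. This is the best general result on the location of the joint spectrum that I know. It states no rate and ignores multiplicities. Combined with standard norm estimates, its proof gives the rate $O(\hbar^{1/2})$.
- In case (B), one of the two inclusions, $\operatorname{JointSpec}(T)\subset F(M)_{C\hbar}$, follows from the Fefferman–Phong inequality [FP].
- Much finer descriptions exist under rank or integrability assumptions [CdV, Cha, Ch2, Iv1], and for toric systems [CPV].
- For one operator, degenerate energy levels are treated by Ivrii's multiscale analysis [Iv2] and by Zielinski [Zi]. Zielinski, who also allows nonsmooth coefficients, bounds the Weyl remainder at energy $E$ by
$$C_\varepsilon\hbar^{-n}\Big(\hbar+\sup_{|E'-E|\le\hbar^{1-\varepsilon}}\operatorname{vol}\{|f-E'|\le\hbar\}\Big).$$
This is proved in [Zi] under a rank condition on the Hessian, whose removal is announced there.
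- For one Toeplitz operator with a rough symbol, Camper and Guan [CG, Theorem 1.4] prove that the eigenvalues converge uniformly to the monotone rearrangement of the symbol when the latter is continuous. They give no rate.

### New results

**Theorem 1.** *In cases (A) and (B) there are $C,\hbar_0>0$ such that, for all $\hbar\le\hbar_0$ and all Borel sets $S\subset\mathbb R^d$,*
$$\boxed{\ \mu_\hbar(S)\le\nu_\hbar(S_{C\hbar})\qquad\text{and}\qquad\nu_\hbar(S)\le\mu_\hbar(S_{C\hbar}).\ }$$

There is no additive error and no multiplicative constant. The set $S$ may depend on $\hbar$, the number $d$ is arbitrary, and $F$ may have arbitrary singularities.

**Corollary 2.** *For small $\hbar$ the following hold.*

1. *In both cases, $d_H\big(\operatorname{JointSpec}(T),\overline{F(M)}\big)\le C\hbar$.*
2. *In case (A), list the joint eigenvalues $\lambda_1,\dots,\lambda_{N_\hbar}$ with multiplicity. Up to a null set, $M$ has a partition into Borel sets $M_i$ of equal volume with $|F-\lambda_i|\le C\hbar$ on $M_i$. Thus the $\infty$-Wasserstein distance between $\mu_\hbar/N_\hbar$ and $F_*\mathrm{vol}/\operatorname{vol}M$ is at most $C\hbar$.*
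3. *In case (A) with $d=1$, order the eigenvalues increasingly, and let $f^*$ be the increasing rearrangement of the symbol on $[0,1]$. Then $|\lambda_i-f^*(i/N_\hbar)|\le C\hbar$ for every $i$.*
4. *In case (A), if $dF$ has rank $n$ somewhere, the distance in (1) is at least $c\hbar$. So its order is exactly $\hbar$ for every completely integrable system.*

Section 8 gives a version for unbounded operators. It also shows that the abstract axioms of [PPV, PV] cannot yield these results. Pseudodifferential operators on closed manifolds, which [PPV] also considers, are not treated here.

### Method

We first prove a Berry–Esseen type estimate for the joint spectral measure of a coherent state, uniformly as the covariance degenerates (§4). It has rapidly decaying tails. These tails cannot simply be summed, because $\nu_\hbar$ need not be doubling. We therefore reroute the error along paths in the image of $F$ (§§5–6). A pigeonhole argument then absorbs it exactly (§7).

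Several ingredients are borrowed. The comparison of Toeplitz and Kostant–Souriau operators is Tuynman's [Tu]. Fourier smoothing with the short-time propagator is the classical method of Esseen and Hörmander. The Gaussian limit for one operator at a regular point appears in [ZZ]. Lemma 10 uses a Peetre-type maximal function.

## 2. Rescaling and the quantization

Put $k=1/\hbar$, assumed large, and $g=\omega(\cdot,J\cdot)$. **From now on $M$ carries the metric $kg$.** Distances and norms refer to this metric. Integrals and operator kernels refer to its volume $dx=k^n\,d\mathrm{vol}$, and $|B|$ denotes the $dx$-volume of $B\subset M$. Constants $C,c>0$ never depend on $k$, on points, on sets or on test functions.

Let $w(x,y)=1+\operatorname{dist}(x,y)$. Then $w(x,z)\le w(x,y)w(y,z)$ and $\int w(x,y)^{-2n-1}dy\le C$. The exponential maps are uniformly bi-Lipschitz on unit balls. Set
$$A_j=kT_j,\qquad G=kF,\qquad D_x=dG_x,\qquad\Psi_x(v)=G(\exp_xv).$$
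Define $X_f$ by $\omega(X_f,\cdot)=-df$. Put $X_j=X_{f_j}$, and $X_t=\sum t_jX_j$ for $t\in\mathbb R^d$. Scaling gives
$$|D_x|\le Ck^{1/2},\qquad |X_t(x)|=|D_x^*t|,\qquad |\nabla^{m+1}G|+|\nabla^mX_j|\le C_m\quad(m\ge1).\tag{2.1}$$
In particular,
$$|\Psi_x(v)-G(x)-D_xv|\le C|v|^2\qquad\text{for all }v\in T_xM.\tag{2.2}$$

Let $\mathcal N$ be the class of families of operators on sections of $\mathcal L^k$ whose kernels satisfy
$$|\nabla_y^a\nabla_z^bR(y,z)|\le C_{a,b,N}\,w(y,z)^{-N}\qquad\text{for all }a,b,N.$$
It is closed under products and adjoints.

### The projector in case (A)

We use [Ch1, Theorem 1.1 and §2]. In our normalization, the kernel of $\Pi$ has an asymptotic expansion, which may be differentiated,
$$\Pi\sim(2\pi)^{-n}E^k\sum_{l\in\mathbb Z}k^{-l}\sigma_l.$$
Here $\sigma_0=1$ on the diagonal, and $\sigma_l$ vanishes there to order $3|l|$ when $l<0$. The section $E$ of $\mathcal L\boxtimes\overline{\mathcal L}$ equals $1$ on the diagonal and has $|E|<1$ elsewhere. For $Z$ of type $(1,0)$, both $\nabla_{(\bar Z,0)}E$ and $\nabla_{(0,Z)}E$ vanish to second order on the diagonal.

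Write $\nabla E=\alpha\otimes E$ near the diagonal. The vectors $(Y,Y)$, $(\bar Z,0)$, $(0,Z)$ span the complexified tangent space, so $\alpha$ vanishes on the diagonal. In local coordinates, with $v=z-y$,
$$\alpha_{(y,z)}(Y,Y')=-\tfrac12g(v,Y'-Y)-\tfrac i2\omega(Y+Y',v)+O(|v|_g^2).\tag{2.3}$$
Indeed, the linear parts of both sides vanish on $(\bar Z,0)$ and $(0,Z)$. They agree on $(Y,Y)$ because $d\alpha=-i(\omega\oplus-\omega)$.

It follows that $|E|^k\le e^{-c\operatorname{dist}^2}$. Moreover,
$$k^{m/2}aE^k\in\mathcal N\quad\text{if }a\in C^\infty(M^2)\text{ vanishes to order }m\text{ on the diagonal}.\tag{2.4}$$
The undifferentiated bound is immediate, and a derivative of unit length for $kg$ produces terms of the same type, since $\alpha$ vanishes on the diagonal. As $w\le Ck^{1/2}$, the expansion now gives
$$\Pi=(2\pi)^{-n}E^k+k^{-1/2}R_0,\quad R_0\in\mathcal N,\qquad\rho(x):=\Pi(x,x)=(2\pi)^{-n}+O(k^{-1}).\tag{2.5}$$
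In particular $\Pi\in\mathcal N$. Our hypothesis on $T_j$ then gives
$$A_j-\Pi G_j\Pi\in\mathcal N.\tag{2.6}$$

### Case (B)

The Bargmann transform [Zw, Chapter 13] identifies $L^2(\mathbb R^n)$ with the Fock space $\mathcal H$. Then (2.3) and (2.5) hold with no error terms, and $|E|^k=e^{-\operatorname{dist}^2/4}$. Statement (2.4) holds for $a$ whose derivatives grow at most polynomially in $y-z$.

The operator $\Pi f\Pi$ has Weyl symbol $e^{\hbar\Delta/4}f$. Thus $A_j-\Pi G_j\Pi$ has a Weyl symbol $a$ that is uniformly bounded with all derivatives. Up to a phase, its kernel at $(y,z)$ is the Fourier transform of a fixed Gaussian times $a(\frac{y+z}2+\hbar^{1/2}\,\cdot)$, evaluated at a frequency of length $\operatorname{dist}(y,z)$. So the kernel decays rapidly. Composing with $\Pi$ on both sides gives (2.6).

We now treat both cases together. After choosing a unit vector in $\mathcal L_x^k$, let $e_x=\Pi(\cdot,x)$ be the coherent state at $x$. Then $u(x)=\langle u,e_x\rangle$ for $u\in\mathcal H$, and $\|e_x\|^2=\rho(x)\asymp1$.

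Let $K_f=kf-i\nabla_{X_f}$ be the Kostant–Souriau operator, and put $K_j=K_{f_j}$. With $\{f,f'\}=X_ff'$ one has $[K_f,K_{f'}]=-iK_{\{f,f'\}}$.

**Lemma 3.** *There are $R_j\in\mathcal N$ with $A_ju=K_ju+R_ju$ for $u\in\mathcal H$. Moreover $\{f_i,f_j\}=0$, so the $K_j$ commute.*

*Proof.* Since $X_j$ is divergence free, the kernel of $[K_j,R]$ is
$$\big(G_j(y)-G_j(z)-i\nabla_{(X_j,X_j)}\big)R(y,z).$$
By (2.1), $[K_j,\mathcal N]\subset k^{1/2}\mathcal N$. For $R=E^k$, this kernel equals $kaE^k$ near the diagonal, where by (2.3)
$$a=-df_j(v)-\omega(X_j,v)+O(|v|_g^2)=O(|v|_g^2).$$
So (2.4) and (2.5) give $[K_j,\Pi]\in\mathcal N$.

Write $X_j=Z+\bar Z$ with $Z$ of type $(1,0)$. In the same way, $\nabla_{\bar Z}\Pi\in\mathcal N$. Integration by parts gives
$$\Pi\nabla_Z\Pi=-(\nabla_{\bar Z}\Pi)^*\Pi-\Pi(\operatorname{div}Z)\Pi\in\mathcal N.$$
The first claim now follows from (2.6) and the identity
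$$\Pi G_j\Pi=K_j\Pi-[K_j,\Pi]\Pi+i\Pi\nabla_{X_j}\Pi.$$

Since $[K_i+R_i,K_j+R_j]$ vanishes on $\mathcal H$, we get $K_{\{f_i,f_j\}}\Pi\in k^{1/2}\mathcal N$. Evaluating its kernel on the diagonal gives $k\{f_i,f_j\}(x)\rho(x)=O(k^{1/2})$. Let $k\to\infty$. ∎

Let $P$ be the joint spectral resolution of $A$. Define
$$m_x(S)=\frac{\|P(S)e_x\|^2}{\rho(x)},\qquad\mu(S)=\operatorname{tr}P(S)=\int m_x(S)\rho(x)\,dx,\qquad\nu(S)=\bar\rho\,|G^{-1}(S)|.$$
Here $\bar\rho$ is the mean of $\rho$ in case (A), and $(2\pi)^{-n}$ in case (B). Then $\mu(S)=\mu_\hbar(\hbar S)$ and $\nu(S)=\nu_\hbar(\hbar S)$. So we must prove
$$\mu(S)\le\nu(S_C),\qquad\nu(S)\le\mu(S_C).\tag{2.7}$$

## 3. Elementary geometry

Define
$$\Lambda_x=(I+D_xD_x^*)^{1/2},\qquad\theta(x)=(\det\Lambda_x)^{-1},\qquad\langle s\rangle_x=1+|\Lambda_x^{-1}(s-G(x))|.$$
The last function is $1$-Lipschitz in $s$. By (2.1), $|\Lambda_yt|\le Cw(x,y)|\Lambda_xt|$. Hence, for all $x,y$,
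$$\theta(x)\le Cw(x,y)^d\,\theta(y).\tag{3.1}$$

Let $\xi$ be the centred Gaussian vector in $T_xM$ with covariance $\frac12I$, and let $\gamma_x$ be the law of $G(x)+D_x\xi$. Let $\varsigma_1^2,\dots,\varsigma_d^2$ be the eigenvalues of $D_xD_x^*$, with $\varsigma_j\ge0$. For $L\ge1$ put
$$\theta_L(x)=\prod_j\min(1,L/\varsigma_j).$$
Then $\theta\le\theta_L$, $\theta_1\le C\theta$ and $\theta_{4L}\le4^d\theta_L$.

In orthonormal bases diagonalizing $D_x$, comparison with rectangular boxes gives the following, for all $s\in\mathbb R^d$, $L\ge1$ and $|v_0|\le1$:
$$\mathbb E\big[(1+|\xi|)^N;\ |D_x\xi-s|\le1\big]\le C_N\theta(x),\qquad\operatorname{Leb}\{v:|v|\le1,\ |D_xv|\le1\}\ge c\,\theta(x),\tag{3.2}$$
$$\mathbb P\big(|D_x(\xi-v_0)|\le L\big)\ge c\,\theta_L(x),\qquad\theta(x)\int_{B(s,L)}\langle s'\rangle_x^{-2d}\,ds'\le C\theta_L(x).\tag{3.3}$$

A *cube* $Q$ always means a closed unit cube of the integer grid in $\mathbb R^d$. Put $r_Q(x)=1+\operatorname{dist}(x,G^{-1}(Q))$, which is infinite if $G^{-1}(Q)$ is empty. Fix $p=2n+d+1$.

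**Lemma 4.** *For every cube $Q$,*
$$\int\theta(x)\,r_Q(x)^{-p}\,dx\le C\nu(Q_C),\qquad\nu(Q)\le C\int_{\{r_Q\le2\}}\theta(x)\,dx.$$

*Proof.* We may assume $G^{-1}(Q)\ne\emptyset$. Given $x$, let $y$ be a nearest point of $G^{-1}(Q)$. By (2.2) and (3.2), $|B(y,1)\cap G^{-1}(Q_C)|\ge c\,\theta(y)$. With (3.1), this gives
$$\theta(x)r_Q(x)^{-p}\le C\theta(y)w(x,y)^{-2n-1}\le C\int_{G^{-1}(Q_C)}w(x,z)^{-2n-1}dz.$$
Integrating in $x$ proves the first inequality.

For the second, $\nu(Q)\le C\int|B(x,1)\cap G^{-1}(Q)|\,dx$. The integrand vanishes unless $r_Q(x)\le2$. It is at most $C\theta(x)$ by (2.2) and the first bound in (3.2). ∎

## 4. A uniform local limit theorem

Let $\Phi_t$ be the time-one flow of $X_t$. By Lemma 3, $\Phi_t$, $U_t=e^{it\cdot A}$ and $V_t=e^{it\cdot K}$ are actions of $\mathbb R^d$. Explicitly, $(V_tu)(y)$ is $e^{it\cdot G(y)}$ times the parallel transport of $u(\Phi_ty)$ back to $y$ along the flow line. On $\mathcal H$, Duhamel's formula reads
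$$U_t=V_t+i\sum_jt_j\int_0^1V_{\tau t}R_jU_{(1-\tau)t}\,d\tau.\tag{4.1}$$

The maps $\Phi_t$, $|t|\le1$, are uniformly bi-Lipschitz. In $g$-normal coordinates centred at $x$, for small $t$ and $0\le\tau\le1$,
$$X_t(\Phi_{\tau t}x)=d\Phi_{\tau t}(x)X_t(x),\qquad\Phi_{\tau t}(x)=\Big(\int_0^\tau d\Phi_{\tau't}(x)\,d\tau'\Big)X_t(x).\tag{4.2}$$
Since $d\Phi_t=I+O(|t|)$, there is a fixed $t_0\in(0,1]$ with
$$\operatorname{dist}(x,\Phi_tx)\asymp|X_t(x)|,\qquad w(x,\Phi_tx)\asymp1+|\Lambda_xt|\qquad(|t|\le t_0).\tag{4.3}$$

Call a family of sections $u$ *localized at $x$* if $|\nabla^mu(y)|\le C_{m,N}\,w(x,y)^{-N}$ for all $m,N$, uniformly in all parameters. The state $e_x$ is localized at $x$, and operators in $\mathcal N$ preserve localization.

**Lemma 5.** *If $u\in\mathcal H$ is localized at $x$ and $|t|\le1$, then $U_tu$ is localized at $\Phi_{-t}x$.*

*Proof.* Put $h(\tau)=\sup_y|U_{\tau t}u(y)|\,w(\Phi_{-\tau t}x,y)^N$. For fixed $k$ this is bounded on $[0,1]$, because $A_j\in k\mathcal N$ is bounded on weighted sup-norm spaces. Formula (4.1) and the bi-Lipschitz property give $h(\tau)\le C+C\int_0^\tau h$. Gronwall's inequality bounds $h$ uniformly. The derivative bounds follow from $U_tu=\Pi U_tu$. ∎

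Let $\mathcal S_x$ be the class of families of smooth functions $b$ on $\{|t|\le t_0\}$ such that, for all $m,N$,
$$|\partial_{a_1}\cdots\partial_{a_m}b(t)|\le C_{m,N}(1+|\Lambda_xt|)^{-N}\quad\text{whenever all }|\Lambda_xa_i|\le1.$$
Note that $|\Lambda_xa|\le1$ implies $|a|\le1$ and $|X_a(x)|\le1$.

The characteristic functions of $m_x$ and $\gamma_x$, centred at $G(x)$, are
$$\chi(t)=e^{-it\cdot G(x)}\frac{(U_te_x)(x)}{\rho(x)},\qquad\Gamma(t)=e^{-|X_t(x)|^2/4}.$$
Clearly $\Gamma\in\mathcal S_x$.

**Proposition 6.** *If $t_0$ is small enough, then $\chi-\Gamma=\sum_jt_jb_j$ with $b_j\in\mathcal S_x$, uniformly in $x$ and $k$.*

*Proof.* Write $\equiv$ for equality modulo sums of this form. Put $\tilde A=A-G(x)$ and $\tilde K=K-G(x)$, and let $\tilde U_t,\tilde V_t$ be the groups they generate.

If $|\Lambda_xa|\le1$, then by (2.1) the coefficients of
$$a\cdot\tilde K=a\cdot(G-G(x))-i\nabla_{X_a}$$
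and all their derivatives are $O(w(x,\cdot)^2)$. Therefore:

$(*)$ If $u$ is localized at $x'$, then so is $w(x,x')^{-2}(a\cdot\tilde K)u$.

By Lemma 3, $a\cdot\tilde A$ then preserves the elements of $\mathcal H$ localized at $x$.

*Step 1: the Duhamel term.* We claim that $t\mapsto(\tilde V_{\tau t}R_j\tilde U_{(1-\tau)t}e_x)(x)$ lies in $\mathcal S_x$, uniformly in $\tau\in[0,1]$.

The $K_j$ commute with each other, and so do the $A_j$. Hence a derivative of order $m$ is a bounded combination of terms
$$\Big(\tilde V_{\tau t}\prod_{i\in I}(a_i\cdot\tilde K)\;R_j\,\tilde U_{(1-\tau)t}\prod_{i\notin I}(a_i\cdot\tilde A)\,e_x\Big)(x),\qquad I\subset\{1,\dots,m\}.$$
Put $x'=\Phi_{-(1-\tau)t}x$. By Lemma 5 and $(*)$, each term is at most
$$C_N\,w(x,x')^{2m}\,w(x',\Phi_{\tau t}x)^{-N}.$$
By (4.3), $w(x,x')\le C(1+|\Lambda_xt|)$. Also $w(x',\Phi_{\tau t}x)\asymp w(x,\Phi_tx)\asymp1+|\Lambda_xt|$. This proves the claim. By (4.1),
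$$\rho(x)\chi(t)\equiv(\tilde V_te_x)(x).$$

*Step 2: the main term.* By (2.5),
$$(\tilde V_te_x)(x)=(2\pi)^{-n}\exp\Big(k\int_0^1\alpha_{(\Phi_{\tau t}x,\,x)}(X_t,0)\,d\tau\Big)+k^{-1/2}b_0(t),$$
where $b_0(t)=(\tilde V_tR_0(\cdot,x))(x)$.

In the coordinates of (4.2), write $\alpha_{(y,x)}(Y,0)=B_y(y,Y)$, with $B_y$ a bilinear form depending smoothly on $y$. By (2.3), $B_0(v,v)=-\frac12g(v,v)$. By (4.2), the exponent equals $-q_t(X_t(x))$, where
$$q_t(v)=-k\int_0^1B_{\Phi_{\tau t}x}\Big(\int_0^\tau d\Phi_{\tau't}\,v\,d\tau',\ d\Phi_{\tau t}\,v\Big)d\tau.$$
This is a complex quadratic form on $(T_xM,kg)$. It is uniformly bounded with all $t$-derivatives, and $q_0(v)=|v|^2/4$. Shrink $t_0$ so that $\operatorname{Re}q_t(v)\ge|v|^2/8$. Then
$$e^{-q_t(X_t(x))}-\Gamma(t)=-\sum_jt_j\int_0^1(\partial_jq)_{\tau t}(X_t(x))\,e^{-q_{\tau t}(X_t(x))}\,d\tau\equiv0.$$

*Step 3: the remainder.* By $(*)$ and (4.3), $b_0\in\mathcal S_x$. We have
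$$b_0(t)-b_0(0)\Gamma(t)=\sum_jt_j\int_0^1\Big[(\partial_jb_0)(\tau t)\,\Gamma((1-\tau)t)-b_0(\tau t)\,(\partial_j\Gamma)((1-\tau)t)\Big]d\tau.$$
Since $\|\Lambda_x\|\le Ck^{1/2}$, the operator $k^{-1/2}\partial_j$ preserves $\mathcal S_x$. If $b,b'\in\mathcal S_x$, then $b(\tau t)b'((1-\tau)t)$ lies in $\mathcal S_x$ uniformly in $\tau$, because $\max(\tau,1-\tau)\ge\frac12$. Hence $k^{-1/2}b_0\equiv k^{-1/2}b_0(0)\Gamma$.

The three steps give $\rho(x)\chi\equiv\big((2\pi)^{-n}+k^{-1/2}b_0(0)\big)\Gamma=\rho(x)\Gamma$. ∎

For a real function $\psi$ on $\mathbb R^d$, let $o_\psi(s)$ be its oscillation on $B(s,2)$.

**Proposition 7.** *For every $N$ and every bounded continuous real function $\psi$,*
$$m_x(B(s,1))+\gamma_x(B(s,1))\le C_N\,\theta(x)\langle s\rangle_x^{-N},\tag{4.4}$$
$$|m_x(\psi)-\gamma_x(\psi)|\le C_N\,\theta(x)\int o_\psi(s)\langle s\rangle_x^{-N}ds.\tag{4.5}$$

*Proof.* Fix an even Schwartz probability density $\eta$, positive on the closed unit ball, with $\hat\eta$ supported in $\{|t|<t_0\}$. A multiple of the squared Fourier transform of a narrow, even, nonnegative bump will do.

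If $b\in\mathcal S_x$, then $(b\hat\eta)\circ\Lambda_x^{-1}$ is bounded in Schwartz space. So the inverse Fourier transform of $b\hat\eta$, translated by $G(x)$, is $O(\theta(x)\langle s\rangle_x^{-N})$. Applying this to $\chi,\Gamma\in\mathcal S_x$ bounds $m_x*\eta$ and $\gamma_x*\eta$, which gives (4.4). Applying it to the $b_j$ gives a Schwartz vector field $Y$ with
$$(m_x-\gamma_x)*\eta=\operatorname{div}Y,\qquad|Y(s)|\le C_N\theta(x)\langle s\rangle_x^{-N}.$$

Put $I=\theta(x)\int o_\psi(s)\langle s\rangle_x^{-N}ds$. Let $\psi_1$ be the convolution of $\psi$ with a fixed smooth probability density supported in the unit ball. Then
$$|\psi-\psi_1|(s)+|\nabla\psi_1(s)|\le C\int_{B(s,1)}o_\psi.$$
Let $m$ be either $m_x$ or $\gamma_x$. By Fubini and (4.4),
$$m(|\psi-\psi_1|)\le CI,\qquad\int|\nabla\psi_1(s+u)|\,dm(s)\le C(1+|u|)^NI\quad(u\in\mathbb R^d).$$
Integrating the second bound along segments, and then against $\eta$, gives $m(|\psi_1*\eta-\psi_1|)\le CI$. Finally,
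$$|(m_x-\gamma_x)(\psi_1*\eta)|=\Big|\int Y\cdot\nabla\psi_1\Big|\le CI.$$
These bounds together give (4.5). ∎

## 5. A lower bound, and removal of the tails

**Lemma 8.** *If $r_Q(x)\le2$, then $m_x(Q_C)\ge c\,\theta(x)$.*

*Proof.* Choose $|v_0|\le1$ with $\Psi_x(v_0)\in Q$. By (2.2), $s_0=G(x)+D_xv_0$ lies within bounded distance of $Q$.

For $L\ge1$, let $\psi$ be the $1/L$-Lipschitz radial function that equals $1$ on $B(s_0,L)$ and $0$ outside $B(s_0,2L)$. By (3.3), $\gamma_x(\psi)\ge c\,\theta_L(x)$. The function $o_\psi$ is at most $4/L$ and is supported in $B(s_0,4L)$. So (4.5) and (3.3) give
$$m_x(\psi)\ge(c-C/L)\,\theta_L(x),$$
with $c,C$ independent of $L$. Fix $L$ large. ∎

**Proposition 9.** *For every Borel set $S$, $\nu(S)\le C\mu(S_C)$.*

*Proof.* Lemmas 4 and 8 give $\nu(Q)\le C\mu(Q_C)$. Sum over the cubes meeting $S$. Their enlargements have bounded overlap. ∎

The next lemma says that spectral mass occurs only within bounded distance of true values of $G$. The mass is small if the value in question is taken only far from $x$.

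**Lemma 10.** *For every $N$ there is $C_N$ with the following property. If $m_x(Q)>0$, there is $y\in M$ with*
$$\operatorname{dist}(G(y),Q)\le C_N,\qquad m_x(Q)\le C_N\,\theta(x)\,w(x,y)^{-N}.$$

*Proof.* Put $\beta(z)=\|P(Q)e_z\|$, a bounded function, and $N'=N+d$. Choose $y_0$ at which $\beta(\cdot)w(x,\cdot)^{-N'}$ is at least half its supremum. Then $\beta(y_0)>0$, and
$$\beta(x)\le2\beta(y_0)w(x,y_0)^{-N'},\qquad\beta(z)\le2\beta(y_0)w(y_0,z)^{N'}\quad(z\in M).$$
The first inequality, (4.4) and (3.1) give
$$m_x(Q)\le C\theta(y_0)w(x,y_0)^{-2N'}\le C\theta(x)w(x,y_0)^{-N}.$$

Let $u=P(Q)e_{y_0}/\beta(y_0)^2$. Then $u(y_0)=1$, and Cauchy–Schwarz gives
$$|u(z)|\le\beta(z)/\beta(y_0)\le2w(y_0,z)^{N'}.$$
Since $u=\Pi u$ and $\Pi,R_j\in\mathcal N$, it follows that $|\nabla u(y_0)|+|R_ju(y_0)|\le C$.

The point $s$ with coordinates $s_j=(A_ju)(y_0)$ is the barycentre of $m_{y_0}|_Q$. So it is real and lies in $Q$. Taking real parts in Lemma 3 gives
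$$s_j=G_j(y_0)+\operatorname{Re}\big(-i\nabla_{X_j}u(y_0)\big)+O(1).$$
The real linear form $X\mapsto\operatorname{Re}(-i\nabla_Xu(y_0))$ has bounded norm. It therefore equals $k\omega(v,\cdot)$ for some $v\in T_{y_0}M$ with $|v|\le C$. Since $k\omega(v,X_j)=dG_j(v)$, formula (2.2) gives
$$s=G(y_0)+D_{y_0}v+O(1)=G(\exp_{y_0}v)+O(1).$$
Take $y=\exp_{y_0}v$. ∎

## 6. The flux estimate

**Proposition 11.** *There are constants $C,C_1$ with the following property. Let $\varphi$ be a bounded continuous real function on $\mathbb R^d$, and let $h_Q$ be its oscillation on $Q_{C_1}$. Then*
$$\big|m_x(\varphi)-\mathbb E\,\varphi(\Psi_x(\xi))\big|\le C\theta(x)\sum_Qh_Q\,r_Q(x)^{-p}.\tag{6.1}$$

Only cubes meeting $G(M)$ contribute to the sum.

*Proof.* Fix $x$ and drop it from $D,\Lambda,\Psi$ and $\langle\cdot\rangle$. Put $N=p+2d$. Let $C_1$ be $\sqrt d$ plus the constant of Lemma 10 for the exponent $2N$.

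*Step 1: approximate preimages.* For $s\in\mathbb R^d$ and $\ell\ge1$, consider the convex set
$$\Omega(s,\ell)=\{v\in T_xM:\ |v|\le\ell,\ |G(x)+Dv-s|\le\ell^2\}.$$
By (2.2), $|\Psi(v)-s|\le C_2\ell^2$ on this set. So $\Psi(\Omega(s,\ell))$ is covered by the cubes satisfying
$$r_Q(x)\le2\ell,\qquad\operatorname{dist}(s,Q)\le C_2\ell^2.\tag{6.2}$$
Let $H(s,\ell)$ be the sum of $h_Q$ over these cubes. It increases with $\ell$.

The set $\varphi(\Psi(\Omega(s,\ell)))$ is an interval. It is covered by the corresponding intervals $\varphi(Q)$, which have length at most $h_Q$. Hence
$$\operatorname{osc}\big(\varphi\circ\Psi;\ \Omega(s,\ell)\big)\le H(s,\ell).\tag{6.3}$$

Define
$$v(s)=D^*\Lambda^{-2}(s-G(x)),\qquad\psi(s)=\varphi(\Psi(v(s))).$$
We have $\|\Lambda^{-1}\|\le1$, $\|\Lambda^{-1}D\|\le1$ and $s-G(x)-Dv(s)=\Lambda^{-2}(s-G(x))$. These imply three facts:

- $v(s)\in\Omega(s,\ell)$ whenever $\ell\ge\langle s\rangle$;
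- $v(s')\in\Omega(s,3\langle s\rangle)$ whenever $|s'-s|\le2$;
- if $\Omega(s,\ell)\ne\emptyset$, then $\langle s\rangle\le1+\ell+\ell^2\le3\ell^2$.

With (6.3), they give
$$o_\psi(s)\le H(s,3\langle s\rangle),\tag{6.4}$$
$$|\psi(s)-\varphi(\Psi(v))|\le H(s,3\ell^2)\qquad\text{for }v\in\Omega(s,\ell).\tag{6.5}$$

*Step 2: summation.* Call a positive measure $\kappa$ on $\mathbb R^d\times[1,\infty)$ *admissible* if $\int_{\{s\in B\}}\ell^N\,d\kappa(s,\ell)\le C\theta(x)$ for every unit ball $B$.

Fix $Q$ and an integer $i\ge0$. The pairs with $2^i\le\ell<2^{i+1}$ that satisfy (6.2) have $s$ in a union of $C2^{2di}$ unit balls. Their $\kappa$-measure is therefore at most $C\theta(x)2^{-pi}$. There are no such pairs unless $2^{i+2}\ge r_Q(x)$. Summing over $i$ and $Q$ gives, for admissible $\kappa$,
$$\int H\,d\kappa\le C\theta(x)\sum_Qh_Q\,r_Q(x)^{-p}.\tag{6.6}$$

*Step 3: three errors.* The left side of (6.1) is at most
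$$m_x(|\varphi-\psi|)+|m_x(\psi)-\gamma_x(\psi)|+\mathbb E\big|\psi(G(x)+D\xi)-\varphi(\Psi(\xi))\big|.$$
We bound each term by $C\int H\,d\kappa$ for an admissible $\kappa$.

For the first term, assign to each $s$, in a Borel way, a cube $Q'$ containing it. Cubes with $m_x(Q')=0$ can be ignored. For the others, take $y$ from Lemma 10 with exponent $2N$. Write $y=\exp_xv$ with $|v|=\operatorname{dist}(x,y)$. Then $|s-\Psi(v)|\le C_1$, so by (2.2) we have $v\in\Omega(s,\ell)$ with $\ell=Cw(x,y)$.

A cube $Q$ containing $\Psi(v)$ satisfies (6.2), and $|\varphi(s)-\varphi(\Psi(v))|\le h_Q$. With (6.5), this gives
$$|\varphi(s)-\psi(s)|\le2H(s,3\ell^2).$$
The image of $m_x$ under $s\mapsto(s,3\ell^2)$ is admissible, because $m_x(Q')\,\ell^{2N}\le C\theta(x)$.

For the second term, use (4.5) and (6.4). The image of $\theta(x)\langle s\rangle^{-N}ds$ under $s\mapsto(s,3\langle s\rangle)$ is admissible.

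For the third term, $\xi\in\Omega(G(x)+D\xi,\,1+|\xi|)$, so (6.5) applies. The law of $\big(G(x)+D\xi,\ 3(1+|\xi|)^2\big)$ is admissible by (3.2).

Now (6.6) finishes the proof. ∎

**Proposition 12.** *Let $\varphi:\mathbb R^d\to[0,1]$ be $1$-Lipschitz, and locally constant outside a closed set $\Sigma$. Then*
$$\mu(\varphi)\le\nu(\varphi)+C\nu(\Sigma_C),\qquad\nu(\varphi)\le\mu(\varphi)+C\nu(\Sigma_C).$$

*Proof.* We have $h_Q\le1$, and $h_Q=0$ unless $Q_{C_1}$ meets $\Sigma$. Put $(\mathcal Bf)(x)=\mathbb Ef(\exp_x\xi)$. Integrate (6.1) against $\rho\,dx$ and use Lemma 4. This gives both inequalities with $\nu(\varphi)$ replaced by $\int\rho\,\mathcal B(\varphi\circ G)\,dx$.

The measure on $TM$ given by $dx$ and the Gaussian is invariant under the geodesic flow and under $\xi\mapsto-\xi$. So $\mathcal B$ is symmetric. Since also $\mathcal B1=1$,
$$\int\rho\,\mathcal B(\varphi\circ G)\,dx=\nu(\varphi)+\int(\varphi\circ G)\,\mathcal B(\rho-\bar\rho)\,dx.$$
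In case (B) the last integral vanishes.

In case (A), $\mathcal B(\rho-\bar\rho)$ has mean zero and is $O(k^{-1})$ by (2.5). The $L^1$ Poincaré inequality on the fixed connected manifold $(M,g)$ bounds the last integral by
$$Ck^{-1}\int|d(\varphi\circ G)|_g\,dx.$$
The integrand is at most $Ck$ and vanishes outside $G^{-1}(\Sigma)$. So this is at most $C\nu(\Sigma)$. ∎

## 7. Proof of Theorem 1

Let $S\ne\emptyset$, and let $\mu',\nu'$ be the images of $\mu,\nu$ under $\delta(s)=\operatorname{dist}(s,S)$. Let $b\ge1$ be an integer exceeding the constants in Propositions 9 and 12. Proposition 9 gives
$$\nu'[t_1,t_2]\le b\,\mu'[t_1-b,\,t_2+b].\tag{7.1}$$
Let $(\sigma,\sigma')$ be either $(\mu',\nu')$ or $(\nu',\mu')$. Proposition 12, applied to $\varphi=\min(1,(t+1-\delta)_+)$, gives
$$\sigma[0,t]\le\sigma'[0,t+1]+b\,\nu'[t-b,\,t+1+b].\tag{7.2}$$

Put $a=b+2$, $q=b^2+1$ and $L=(2q+2)a$. We prove that $\sigma\{0\}\le\sigma'[0,L]$. This gives (2.7) with $C=L$.

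We may assume $\sigma'[0,L]<\infty$. Then $W=\nu'[a,L-a]$ is finite, either trivially or by (7.1). The $q$ intervals $(t-a,t+a)$, for $t=2a,4a,\dots,2qa$, are disjoint subsets of $[a,L-a]$. Choose one with $\nu'(t-a,t+a)\le W/q$. Put
$$W_-=\nu'[a,t-a],\qquad W_+=\nu'[t+a,L-a].$$
Then $W_-+W_+\ge W-W/q=b^2W/q$.

By (7.1), both $\mu'$ and $\nu'$ give mass at least $W_-/b$ to $(0,t]$, and mass at least $W_+/b$ to $(t+1,L]$. With (7.2), this yields
$$\sigma\{0\}+\frac{W_-+W_+}b\ \le\ \sigma[0,t]+\frac{W_+}b\ \le\ \sigma'[0,t+1]+\frac{W_+}b+\frac{bW}q\ \le\ \sigma'[0,L]+\frac{bW}q.$$
Since $(W_-+W_+)/b\ge bW/q$, we conclude that $\sigma\{0\}\le\sigma'[0,L]$. ∎

## 8. Consequences

### Proof of Corollary 2

(1) The supports of $\mu_\hbar$ and $\nu_\hbar$ are $\operatorname{JointSpec}(T)$ and $\overline{F(M)}$. Apply Theorem 1 to arbitrarily small balls centred at a point of either support.

(2) Let $B_i=\{|F-\lambda_i|\le C\hbar\}$. For every index set $I$, Theorem 1 with $S=\{\lambda_i:i\in I\}$ gives
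$$\operatorname{vol}\bigcup_{i\in I}B_i\ge\#I\cdot\frac{\operatorname{vol}M}{N_\hbar}.$$
This is Hall's condition. By the max-flow min-cut theorem, the volumes of the finitely many atoms generated by the $B_i$ can be distributed so that each index $i$ receives $\operatorname{vol}M/N_\hbar$ from atoms inside $B_i$. Since vol is nonatomic, the atoms can be cut accordingly.

(3) Apply the first inequality of Theorem 1 to $(-\infty,\lambda_i]$ and to $[\lambda_i,\infty)$. For normalized volume this gives
$$\operatorname{vol}\{f\le\lambda_i+C\hbar\}\ge\frac i{N_\hbar},\qquad\operatorname{vol}\{f<\lambda_i-C\hbar\}\le\frac{i-1}{N_\hbar}.$$
The claim follows from $f^*(\tau)=\min\{E:\operatorname{vol}\{f\le E\}\ge\tau\}$.

(4) Some orthogonal projection of $F(M)$ to $\mathbb R^n$ contains a fixed ball. This ball is covered by $N_\hbar=O(\hbar^{-n})$ balls of radius $d_H$. Comparing volumes gives $d_H\ge c\hbar$. ∎

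### Unbounded operators

**Corollary 13.** *Let $T_1,\dots,T_d$ be self-adjoint operators on $L^2(\mathbb R^n)$ with commuting spectral measures, and let $F:\mathbb R^{2n}\to\mathbb R^d$ be smooth. Assume that for each real $\chi\in C_c^\infty(\mathbb R^d)$, the operator $\chi(T)$ is of type (B) with principal symbol $\chi\circ F$. Then Theorem 1 holds uniformly for Borel sets $S$ contained in any fixed ball.*

*Proof.* Take $\chi=1$ on the ball, and put $\kappa(\lambda)=(\chi(\lambda),\chi(\lambda)\lambda)\in\mathbb R^{d+1}$. Apply Theorem 1 to the operators $\kappa(T)$ and the set $\kappa(S)=\{1\}\times S$. Conclude using $S\subset\kappa^{-1}(\kappa(S))$ and, for small $\varepsilon$, $\kappa^{-1}(\kappa(S)_\varepsilon)\subset S_{C\varepsilon}$. ∎

The hypothesis is the usual functional calculus for elliptic symbols; see [DS, Chapter 8], and [Cha] for several operators. For example, it holds for $-\hbar^2\Delta+V$ with $V$ bounded together with all derivatives. For $E$ in a bounded interval, critical or not, we obtain
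$$\frac{\operatorname{vol}\{|\xi|^2+V\le E-C\hbar\}}{(2\pi\hbar)^n}\le\operatorname{tr}\mathbf 1_{(-\infty,E]}(-\hbar^2\Delta+V)\le\frac{\operatorname{vol}\{|\xi|^2+V\le E+C\hbar\}}{(2\pi\hbar)^n}.$$

### The abstract axioms do not suffice

The paper [PPV] works under four axioms (Q1)–(Q4): normalization, quasi-positivity, nondegeneracy, and a product formula when one factor has compact support. The paper [PV] adds the axiom (Q5), $\mathrm{Op}(f)^2=\mathrm{Op}(f^2)+O(\hbar)$.

*No rate follows from (Q1)–(Q5).* On the circle, let $\mathrm{Op}_\hbar(f)$ be the diagonal matrix of values of $f$ on a finite set that becomes dense arbitrarily slowly as $\hbar\to0$. All five axioms hold, and the spectra converge arbitrarily slowly.

*Under (Q1)–(Q4) alone, the convex hulls cannot be removed.* This was conjectured in the remark following the main theorem of [PV]. Take $M=\mathbb R$ and the algebra of smooth functions with finite limits at $\pm\infty$. On $L^2(\mathbb R)\oplus\mathbb C$ put
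$$\mathrm{Op}_\hbar(f)=f\oplus\tfrac12\big(f(-\infty)+f(+\infty)\big).$$
Axioms (Q1)–(Q4) hold with no error terms. For $F=(\tanh,\tanh^2)$, the joint spectrum always contains $(0,1)$, which is not in $\overline{F(M)}$.
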